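\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\Prob{\mathbb P}
\newcommand\Ms{\mathcal M_\sigma}
\newcommand\azd{\A^{\Z^d}}
\newcommand\dm{d_{\mathcal M}}
\newcommand\meas[1]{\widehat{\delta_{#1}}}
\DeclareMathOperator\lev{lev}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Dec{Dec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Limit measures of higher-dimensional cellular automata:\\ ergodic initial measures and no auxiliary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

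\begin{document}
\maketitle

\begin{abstract}
Delacourt and Hellouin de Menibus proved that, in dimension $d\geq2$, every limit-computable measure is the limit of a Bernoulli measure under some cellular automaton on a larger alphabet. We remove both restrictions. If $\nu$ is limit-computable and does not have full support, a single cellular automaton on the alphabet of $\nu$ sends every ergodic measure of full support to $\nu$. No other measure has this property, except possibly the uniform one. In particular, one extra letter is always enough. The characterisation of connected sets of limit measures extends to every computable ergodic measure of full support, but we show that it fails for a generic one. The main tool is an automaton that makes the whole lattice execute a computable sequence of local rules, without any quantitative information on the initial measure.
\end{abstract}

\bigskip

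When a cellular automaton $F$ is iterated on a configuration drawn according to a measure $\mu$, what one sees after a long time is described by the limit points of the sequence $(F^t\mu)$. This point of view goes back to the $\mu$-limit sets of K\r{u}rka and Maass \cite{KM}, which were later shown to be computationally very complex \cite{BDPST}. If $\mu$ is computable and $F^t\mu$ converges, the limit is limit-computable. One may ask whether it is subject to any other restriction.

In dimension one, Hellouin de Menibus and Sablik \cite{HS} showed that it is not. Their automata use auxiliary states and work for $\psi$-mixing initial measures of full support, and for ergodic ones when the limit is a single measure. They also remove the auxiliary states under a hypothesis on the support of the limit. Delacourt and Hellouin de Menibus \cite{DH} obtained the characterisation in dimension $d\geq 2$, but on a larger alphabet and from Bernoulli measures only: they use independence to control the rate at which their computing organisms disappear. They left the case of more general initial measures open, and we know of no later progress on it. One difficulty is that an ergodic measure of full support can imitate a periodic one for arbitrarily long times (see \cite{HST} for an example of what this allows).

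\bigskip

We prove the following, in every dimension $d\geq2$.

\begin{theorem}[Main result]\label{thm:main}
Let $\nu\in\Ms(\azd)$ be different from the uniform measure. The following are equivalent:
\begin{itemize}
\item there is a cellular automaton $F:\azd\to\azd$ such that $F^t\mu\to\nu$ for every ergodic measure $\mu\in\Ms(\azd)$ of full support;
\item $\nu$ is limit-computable and does not have full support.
\end{itemize}
\end{theorem}

Adding one letter to the alphabet makes the support condition automatic, so this contains the main result of \cite{DH}. The characterisation of connected \emph{sets} of limit measures also extends, to each computable ergodic measure of full support, and one automaton serves all measures of finite energy (Corollary~\ref{cor:sets}). For sets, however, some hypothesis beyond ergodicity is needed. From a generic ergodic measure of full support, no cellular automaton has an arc of Bernoulli measures as its set of limit measures (Theorem~\ref{thm:generic}).

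Several ideas are borrowed. Seeds that exist only at time $0$, and conflicts won by the youngest structure, come from \cite{DPST,HS,DH}. Periodic approximations, and the use of a pattern of measure zero to hide auxiliary states, come from \cite{HS}. Our nets are built as in the marker lemma \cite{Krieger}, and our waves are those of Greenberg and Hastings \cite{GH}.

Sections~\ref{sec:def} and~\ref{sec:comp} contain definitions and known results. Section~\ref{sec:constr} describes the construction, and Section~\ref{sec:results} draws its consequences.

\section{Definitions}\label{sec:def}

\subsection{Configurations and cellular automata}

Throughout, $d\geq2$ and $\A$ is a finite alphabet with at least two letters, one of which is called $0$. The letter $C$ denotes constants that depend only on $d$.

We use the sup norm on $\Z^d$. We write $B(r)=[-r,r]^d$, and $D(z,U)$ for the distance from a site $z$ to a set $U$. Two sites are \emph{neighbours} if they are at distance $1$. A set is \emph{$r$-separated} if its points are at distance more than $r$ from each other. A \emph{cube of side $n$} is a translate of $[0,n-1]^d$. A \emph{pattern} is a map $w$ from a finite subset of $\Z^d$ to $\A$, and $[w]$ is the corresponding cylinder. A \emph{cellular automaton} is a continuous map $\azd\to\azd$ that commutes with the shifts.

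\begin{lemma}\label{lem:level}
Let $U\subset\Z^d$ and $r\geq1$. A cube of side $n$ contains at most $Cn^{d-1}(1+n/r)$ sites $z$ with $D(z,U)=r$. If $U$ is random with a shift-invariant law, then $\Prob(D(0,U)=r)\leq C/r$.
\end{lemma}
\begin{proof}
For such a site $z$, choose $s\in U$ with $|z-s|=r$. Let $v_i$ be the sign of $z_i-s_i$ if $|z_i-s_i|=r$, and $0$ otherwise. Then $D(z-mv,U)<r$ for $0<m\leq r$. So the sites with a given vector $v$ are $r$-separated on each line of direction $v$, and the cube meets at most $dn^{d-1}$ of these lines. For the second statement, take expectations and let $n\to\infty$.
\end{proof}

\paragraph{Greedy nets.} Let $E$ be $r$-separated and let $Q\subset E+B(R)$. Enumerate $B(R)$ as $v_1,v_2,\dots$ At step $i$, take all points of $Q\cap(E+v_i)$ that are at distance more than $r$ from the points taken earlier. We call the result the \emph{greedy $r$-net} of $Q$ built from $E$. It is an $r$-separated subset of $Q$, and every point of $Q$ is within distance $r$ of it. Whether a site belongs to it depends only on $E$ and $Q$ within distance $r|B(R)|+R$ of that site.

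\subsection{Probability measures}

Let $\Ms(\azd)$ be the set of shift-invariant probability measures, with the weak$^*$ topology given by
\[\dm(\mu,\nu)=\sum_{n\geq0}2^{-n}\max_{w\in\A^{[0,n]^d}}|\mu([w])-\nu([w])|.\]
A cubic pattern $w$ defines a periodic configuration, and $\meas w$ is the invariant measure carried by its orbit. These \emph{periodic measures} are dense. A cellular automaton $F$ acts on $\Ms(\azd)$ by a continuous affine map, and $\V(F,\mu)$ is the set of limit points of $(F^t\mu)$.

\begin{definition}
A measure $\mu\in\Ms(\azd)$ is \emph{rich} if $\mu$-almost every configuration contains every pattern. Given $\rho:\N\to\N$, it is \emph{$\rho$-rich} if, with probability tending to $1$ as $n\to\infty$, every pattern of support $B(n)$ occurs at some position of $B(\rho(n))$.
\end{definition}

Ergodic measures of full support are rich, and so are $\rho$-rich measures. We say that $\mu$ has \emph{finite energy} if, for some $\delta>0$, each letter has conditional probability at least $\delta$ at the origin given all other sites. Examples are the non-degenerate Bernoulli measures and the invariant Gibbs measures of absolutely summable interactions.

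\section{Computability}\label{sec:comp}

A measure $\mu$ is \emph{computable} if there is a computable function $f$ with rational values such that $|\mu([w])-f(w,n)|<2^{-n}$ for all $w$ and $n$. It is \emph{limit-computable} if we only require $f(w,n)\to\mu([w])$ for each $w$. A compact set $\K$ is \emph{$\Pi_2$-computable} if the set of pairs $(w,r)$, with $r$ rational, such that the closed ball of centre $\meas w$ and radius $r$ meets $\K$ is $\Pi_2$.

\begin{proposition}[{\cite{HS}; \cite[Section 2]{DH}}]\label{prop:known}\leavevmode
\begin{enumerate}
\item If $\mu$ is computable, then $\V(F,\mu)$ is a nonempty $\Pi_2$-computable compact set. If moreover $F^t\mu\to\nu$, then $\nu$ is limit-computable.
\item If $\nu$ is limit-computable, then $\meas{w_n}\to\nu$ for some computable sequence of cubic patterns $(w_n)$.
\item If $\K$ is nonempty, $\Pi_2$-computable, compact and connected, then for some computable sequence of cubic patterns
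$\K=\bigcap_N\overline{\bigcup_{n\geq N}[\meas{w_n},\meas{w_{n+1}}]}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:rho}
A computable rich measure is $\rho$-rich for some computable $\rho$. Every measure of finite energy is $\rho$-rich for $\rho(n)=2^{n^{d+1}}$.
\end{lemma}
\begin{proof}
In the first case, the probability that every pattern on $B(n)$ occurs at a position of $B(R)$ is computable and tends to $1$ with $R$. Search for an $R$ for which it exceeds $1-1/n$. In the second case, use $\rho(n)/(2n+1)$ disjoint translates of $B(n)$. The probability that some pattern is missing is at most $|\A|^{|B(n)|}\exp\bigl(-\delta^{|B(n)|}\rho(n)/(2n+1)\bigr)$, which tends to $0$.
\end{proof}

\section{Construction}\label{sec:constr}

Our positive results all follow from the next statement.

\begin{theorem}\label{thm:tech}
Let $(w_k)_{k\geq1}$ be a computable sequence of cubic patterns over $\A$ such that $\meas{w_k}([u])\to0$ for some pattern $u$. Let $\rho$ be computable. There are a cellular automaton $F:\azd\to\azd$ and a nondecreasing sequence $n(t)$, taking every large integer value, such that as $t\to\infty$:
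\begin{enumerate}
\item[(i)] $\dm\bigl(F^t\mu,\conv\{\meas{w_k}:k\geq k_0\}\bigr)\to0$ for every rich $\mu$ and every $k_0$;
\item[(ii)] $\dm\bigl(F^t\mu,[\meas{w_{n(t)-1}},\meas{w_{n(t)}}]\bigr)\to0$ for every $\rho$-rich $\mu$.
\end{enumerate}
\end{theorem}

We may assume that $\rho$ is nondecreasing and, by enlarging $u$, that $u$ is a non-constant cubic pattern. We denote its side by $\ell$.

\subsection{Sketch of the construction}

The construction has three parts.
\begin{itemize}
\item The first is a \emph{program}, that is, a computable sequence of rules of radius $1$ to be applied to the whole lattice. Starting from a set $S$ of \emph{seeds}, it thins out $S$ and paints larger and larger tiles with the patterns $w_k$. It needs only that $S$ contain arbitrarily isolated points.
\item The second is an automaton $G$, with auxiliary states, that executes the program. Each seed grows a tree whose branches count time. The tips of the branches clear the space and send the instructions back inwards as waves. There are arbitrarily large regions without seeds, so tips exist at all times. Every site therefore receives every instruction, although with a delay that we cannot bound.
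\item The third encodes $G$ in the alphabet $\A$. The paint avoids a fixed pattern, so it can be compressed. The auxiliary states carry little information and fit in the room that this frees.
\end{itemize}

\subsection{The program: marks and tiles}

\subsubsection{Plain configurations}

Let $\pi$ be the periodic configuration defined by $u$. It is not constant on any cube of side $\ell$, and each of its cubes of side $2\ell$ contains an occurrence of $u$. A pattern or configuration is \emph{$m$-plain} if on no cube of side $m$ does it show a pattern occurring in $\pi$.

\begin{lemma}\label{lem:erase}
Let $m\geq\ell$. In a configuration, write $0$ on every cube of side $m$ that shows a pattern occurring in $\pi$. The result is $3m$-plain.
\end{lemma}
\begin{proof}
Suppose the result shows a pattern of $\pi$ on a cube $Q$ of side $3m$. Then $Q$ contains no erased cube, so its central cube of side $m$ was not modified. But then this central cube showed a pattern of $\pi$ and was erased.
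\end{proof}

Let $\omega_k$ be the periodic configuration defined by $w_k$. Applying the lemma to $\omega_k$ with $m=2\ell$ keeps its period and changes a proportion at most $(4\ell)^d\meas{w_k}([u])$ of the sites. This tends to $0$, so it does not affect the conclusions of Theorem~\ref{thm:tech}. We therefore assume that every $\omega_k$ is $m_0$-plain, with $m_0=6\ell$. By repeating $w_k$, we also assume that its side $q_k$ is strictly increasing in $k$. Put
\[c=8d(d+1)3^d,\qquad m_1=(c+1)m_0,\qquad r_k=2^kq_km_1,\]
and choose a computable sequence $(R_n)_{n\geq 1}$ such that
\begin{equation}\label{eq:R}
R_{n+1}\geq(2n+1)R_n,\qquad R_n\geq12n^2r_{n+1},\qquad R_n\geq2\rho(2r_n).
\end{equation}

\subsubsection{Instructions}

The \emph{data} of a site consist of a letter of $\A$, called the \emph{paint}, and four bits. We regard the bits as four subsets $M,P,X,X'$ of $\Z^d$, called \emph{registers}. Initially $M=S$, the other registers are empty and the paint is $0$. An \emph{instruction} is one of the following:
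\begin{itemize}
\item do nothing;
\item empty a register, or replace it by another register, or by its union, intersection or difference with another;
\item translate $P$ by a vector of norm $1$;
\item write a given letter on all sites of $P$.
\end{itemize}
There are finitely many instructions. Each is a rule of radius $1$ that preserves the blank data (paint $0$, empty registers). We use them through two procedures.

\paragraph{Selecting.} Given $r$ and a family of subsets of $B(r)$, we can put in $X'$ the points $s\in M$ such that $(M-s)\cap B(r)$ belongs to the family. Start with $X'=\emptyset$. For each member $E$ of the family, set $X=M$. Then, for each $v\in B(r)$, bring $P$ to $M-v$ and replace $X$ by $X\cap P$ if $v\in E$, and by $X\setminus P$ otherwise. Finally add $X$ to $X'$.

\paragraph{Writing.} Given a vector $v$ and a pattern on $B(r)$, we can write this pattern around all points of $X'+v$ at once. Move $P$ to $X'+v+y$ for each $y\in B(r)$ in lexicographic order, and write the letter of index $y$.

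\subsubsection{Stages}

The program consists of stages $n=1,2,\dots$ At the beginning of stage $n$, the register $M$ holds a set $M_n$ of \emph{marks}, with $M_1=S$, and the other registers are empty. For $k\geq1$ let
\[M_n^k=\{s\in M_n: M_n\cap(s+B(r_k))=\{s\}\},\qquad S^k=M_1^k.\]
The \emph{rank} of a mark $s$ at stage $n$ is the largest $k\leq n$ with $s\in M_n^k$. Let $\kappa_n(z)$ be the largest $k\leq n$ with $D(z,M_n^k)\leq R_n$. Both are $0$ if there is no such $k$. We define $M_{n+1}$ as the set of marks of $M_n$ that have no mark of higher rank within distance $R_n$.

\begin{lemma}\label{lem:marks}\leavevmode
\begin{enumerate}
\item[(a)] If $k\leq n$ and $D(z,S^k)\leq R_n/2$, then $\kappa_n(z)\geq k$. If moreover $z\in M_{n+1}$, then $z\in M_n^k$.
\item[(b)] If $|z-z'|\leq R_n$, then $\kappa_{n+1}(z)\geq\kappa_n(z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from a point of $M_n^k$, and jump to a mark of higher rank within distance $R_n$ as long as there is one. After at most $n$ jumps (none if $k\geq n$) we are at a point of $M_n^k\cap M_{n+1}\subset M_{n+1}^k$. Hence $D(z,M_{n+1}^k)\leq D(z,M_n^k)+nR_n$ for all $k$. By \eqref{eq:R} we have $\sum_{m<n}mR_m\leq R_n/2$ and $(n+2)R_n\leq R_{n+1}$. This gives the first part of (a), and (b). The second part of (a) follows from the definition of $M_{n+1}$.
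\end{proof}

For $1\leq k\leq n$, let $N_n^k$ be the greedy $r_k$-net of $\{\kappa_n\geq k\}=M_n^k+B(R_n)$ built from $M_n^k$. The \emph{tiles} of stage $n$ are of the following types.
\begin{itemize}
\item An \emph{eraser} is a cube $p+B(r_1)$, with $p\in N_n^1$ and $\kappa_n$ not constant on $p+B(4r_n)$. It is to be filled with $0$.
\item A \emph{tile of rank $k$} is a cube $p+B(r_k)$, with $p\in N_n^k$ and $\kappa_n=k$ on $p+B(2r_n)$. It is to be filled with $\omega_k$ translated by $p$.
\end{itemize}
Stage $n$ runs through all types and all $v\in B(R_n)$. Each time, it selects the marks $s$ such that $s+v$ is the centre of a tile of that type, and writes these tiles. It then selects $M_{n+1}$, puts it in $M$ and empties the other registers. All these selections depend on $M_n$ within a computable radius. So there is a computable $L_n\geq R_n$ such that
\begin{equation}\label{eq:reg}
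\text{during stage $n$, each register is contained in $M_n+v$ for some $v\in B(L_n)$.}
\end{equation}

The tiles of stage $n$ cover $\{\kappa_n\geq1\}$. Indeed, a site $z$ of this set is within distance $r_1$ of $N_n^1$. If it is not in an eraser, then $\kappa_n$ takes a constant value $k\geq1$ on $z+B(3r_n)$, and a point of $N_n^k$ within distance $r_k$ of $z$ is the centre of a tile. By Lemma~\ref{lem:marks}(b), all tiles of earlier stages lie in $\{\kappa_n\geq1\}$. Hence, during stage $n$, every site either has never been written or was last written at stage $n-1$ or $n$.

Fix a moment of stage $n$. A \emph{stroke} is the part of a tile that one call of the writing procedure has written so far. It is the whole tile or a lexicographic initial segment of it, which is a union of at most $d$ boxes. A stroke \emph{cuts} a cube if it meets the cube without containing it. Two strokes write all their common sites in the same order, even if they belong to the same call, because the lexicographic order is invariant under translation. So if no stroke of stage $n-1$ or $n$ cuts a cube, then all its sites were last written by the same tile, or none was ever written.

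\begin{lemma}\label{lem:plain}
At every moment of the program, the paint is $m_1$-plain.
\end{lemma}
\begin{proof}
Let $Q$ be a cube of side $m_1\leq r_1$, during stage $n$. The tiles of a given stage that meet $Q$ and are not erasers all have the same rank. By separation of the nets, at most $4\cdot3^d$ tiles of stages $n-1$ and $n$ meet $Q$. Their strokes are bounded by at most $c$ hyperplanes, each perpendicular to an axis. One of the $c+1$ cubes of side $m_0$ along the diagonal of $Q$ is crossed by none of them. On this cube the paint is $0$ or a piece of some $\omega_k$, so it does not occur in $\pi$.
\end{proof}

\begin{lemma}\label{lem:stat}
Let $1\leq k_0<n$ and $L\geq R_n$. Let $\eta$ be the proportion of sites $z\in B(L)$ with $D(z,S^{k_0})>R_{n-1}/2$. At every moment of stage $n$ there is a measure $\xi\in\conv\{\meas{w_k}:k_0\leq k\leq n\}$ with the following property. If $w$ is a pattern supported in $B(h)$, with $h\geq1$, then the proportion of positions of $B(L)$ at which the paint shows $w$ differs from $\xi([w])$ by at most $C(\eta+h/k_0)$.
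\end{lemma}
\begin{proof}
Call \emph{brick of rank $k$} a copy of $w_k$ in the periodic grid of a tile of rank $k$, all of whose sites were last written by this tile. Bricks are disjoint. We discard the sites $z\in B(L)$ of three kinds.
\begin{enumerate}
\item Those with $D(z,S^{k_0})>R_{n-1}/2$, or within distance $r_n$ of the boundary of $B(L)$. Their proportion is at most $\eta+C/n$.
\item Those such that $\kappa_{n-1}$ or $\kappa_n$ is not constant on $z+B(6r_n)$. They satisfy $|D(z,M_m^k)-R_m|\leq6r_n$ for some $m\in\{n-1,n\}$ and $k\leq m$. By Lemma~\ref{lem:level} and \eqref{eq:R}, their proportion is at most $Cnr_n/R_{n-1}\leq C/n$.
\item Those such that, for some $k\geq k_0$, a stroke of rank $k$ of stage $n-1$ or $n$ cuts $z+B(q_k)$. For each $k$, at most $C(L/r_k)^d$ tiles are concerned, and each accounts for at most $Cq_kr_k^{d-1}$ sites. The total proportion is at most $\sum_{k\geq k_0}Cq_k/r_k\leq C2^{-k_0}$.
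\end{enumerate}
Let $z$ be a remaining site, and put $k'=\kappa_{n-1}(z)$ and $k''=\kappa_n(z)$. By Lemma~\ref{lem:marks}, $k_0\leq k'\leq k''$. No eraser of stage $n-1$ or $n$ meets $z+B(q_n)$, and the tiles of these stages that meet it have rank $k'$ and $k''$ respectively. If $z$ was last written at stage $n$, then all of $z+B(q_{k''})$ was last written by the same tile. Otherwise this cube meets no stroke of stage $n$, and all of $z+B(q_{k'})$ was last written by one tile of stage $n-1$. In both cases $z$ lies in a brick of rank at least $k_0$ contained in $B(L)$.

These bricks thus cover all but a proportion $C(\eta+1/k_0)$ of $B(L)$. In a brick of rank $k$, the frequency of $w$ is within $Ch/q_k\leq Ch/k_0$ of $\meas{w_k}([w])$. Take for $\xi$ the average of the $\meas{w_k}$ weighted by the volumes of the bricks. If there is no brick, the bound is trivial.
\end{proof}

\paragraph{Schedule.} We fix a Turing machine with a one-sided tape that issues the program. The content of cell $0$ at step $j$ determines an instruction $I_j$, which is ``do nothing'' for $j=0$ and while the machine is computing. Let $\alpha_n$ and $\beta_n$ be the steps at which the first and last instructions of stage $n$ are issued. The machine can wait, and can keep an upper bound on its own running time, so we may require
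\begin{equation}\label{eq:schedule}
\alpha_n\geq L_n^2,\qquad \alpha_{n+1}\geq\rho(2\beta_n).
\end{equation}
Let $Y_0$ be the initial data and $Y_j=I_j(Y_{j-1})$. Then $Y_j$ is blank outside $S+B(j)$, and it is a moment of stage $n$ whenever $\beta_{n-1}\leq j<\alpha_{n+1}$.

\subsection{Space colonisation: trees and waves}

The automaton $G$ depends on a large integer $K\geq m_1$, to be fixed in Section~\ref{sec:encoding}. The program and the machine do not depend on $K$. Put
\[W=6K,\qquad\Delta=W+4,\qquad b=9|B(\Delta)|+2.\]

\subsubsection{States and rules}

A state of $G$ consists of the paint and an \emph{auxiliary part}. The latter is either the \emph{seed} symbol, or it consists of the register bits, possibly a \emph{node}, and possibly a \emph{wave}. A site is \emph{active} if its auxiliary part is not empty, and \emph{blank} if it is inactive with paint $0$.

A node either is a \emph{root} or points to a neighbour. It has a \emph{digit} in $\{0,\dots,b\}$, where $b$ stands for $0$ with a carry. It also has a tape symbol (which may include the head of the machine) and a flag. A node is either \emph{ordinary} or a \emph{bud}. A bud has in addition a set of \emph{inner} neighbours and a \emph{watch bit}, and it is \emph{ripe} if its digit is $b$.

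Rules 1 to 8 are evaluated on the current configuration. Rule 9 is applied to the result.
\begin{enumerate}
\item \textbf{Birth.} A seed becomes a root bud with digit $0$, no inner neighbour and the initial symbol of the machine. Its site gets paint $0$ and belongs to $M$.
\item \textbf{Counting.} A node \emph{beats} if it is a root or points to an ordinary node with digit $b$. Its digit is reduced modulo $b$, then increased by $1$ if it beats.
\item \textbf{Growth.} A ripe bud becomes ordinary. A site that holds no bud, and is a non-inner neighbour of a ripe bud, receives a new bud with digit $1$, which replaces any node there. The inner neighbours of the new bud are the adjacent ripe buds. It points to the first of them in a fixed order of directions.
\item \textbf{Decay.} A node other than a root is removed if it does not point to an ordinary node. An ordinary node is removed if no node points to it.
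\item \textbf{Removing slow buds.} The digits $2,\dots,b-1$ are cut into $3|B(\Delta)|$ triples of consecutive values, and each $v\in B(\Delta)$ is assigned to three triples. When a bud at $z$ leaves a triple assigned to $v$, it removes the bud at $z+v$, provided that at every step it has spent in this triple, the present one included, $z+v$ held a bud that did not beat. The watch bit is reset on entering a triple and records whether this condition holds so far.
\item \textbf{Removing fresh buds.} A ripe bud removes all buds with digit at most $4$ within distance $\Delta-2$.
\item \textbf{Computing.} A new bud regards the symbols of the next two nodes along the pointers as cells $0$ and $1$ of the machine. It takes the next value of cell $0$ and raises its flag. An ordinary node pointed to by a node with a raised flag regards its own symbol and the next two as consecutive cells. It takes the next value of the middle cell and raises its flag. Flags last one step, and missing symbols count as empty cells.
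\item \textbf{Waves.} A bud whose digit becomes $2$ gets a wave \emph{crest} carrying the instruction given by its tape symbol. A site without a wave that is next to a crest gets a crest with the same instruction. A crest becomes a \emph{tail} and computes the result of its instruction at its site, storing it if it differs from the current data. A tail disappears, replacing the data by the stored value if there is one.
\item \textbf{Moat.} Consider a path of neighbouring sites $z_0,\dots,z_m$ with $1\leq m\leq W$. If $z_0$ holds a bud for which $z_1$ is not inner, and $z_1,\dots,z_m$ hold no bud, then $z_m$ is made blank.
\end{enumerate}
Conflicts that these rules leave open, such as adjacent crests with different instructions, are settled in any fixed way. No rule creates a seed, and a site can become active only next to an active site.

\subsubsection{Evolution from the seeds alone}

Let $S$ be $\Delta$-separated. Let $Z^t$ be the orbit under $G$ of the configuration that has seeds on $S$ and is blank elsewhere. The \emph{level} of a site is $\lev(z)=D(z,S)$. Joining each site to its first neighbour of lower level defines a forest. We speak of ancestors and descendants in this forest, and each site counts as one of its own. Put $\tau_{-1}=0$ and, for $j\geq0$,
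\[\tau_j=b^{j+1}+j+1,\qquad e_j=2b^j+j+1,\qquad U_j=\{\lev\geq j\},\qquad\theta_j(z)=e_j+D(z,U_j).\]
\emph{Round $J$} is the time interval $(\tau_{J-1},\tau_J]$. Let $j(z,t)$ be the largest $j$ with $\theta_j(z)+2\leq t$, or $0$ if there is none. Since $U_{j+1}\subset U_j$, we have
\begin{equation}\label{eq:theta}
|\theta_j(z)-\theta_j(z')|\leq|z-z'|,\qquad\theta_{j+1}(z)\geq\theta_j(z)+2b-1.
\end{equation}
In particular $j(\cdot,t)$ takes at most two values on a cube of side at most $b$, and they are consecutive.

\begin{lemma}\label{lem:clean}
Let $t$ be in round $J$. The following hold in $Z^t$.
\begin{enumerate}
\item[(a)] The buds are the sites of level $J$, and their inner neighbours are their neighbours of level $J-1$. They reach digit $m$ at time $mb^J+J+1$, and their tape symbol gives $I_J$. Sites of higher level are blank.
\item[(b)] Only ancestors of sites of level $J$ or $J-1$ hold nodes, and pointers follow the forest. The presence of a node, its digit, its flag and its tape symbol depend only on $t$, on the level, and on which of these two kinds of descendants the site has.
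\item[(c)] The data at $z$ are $Y_{j(z,t)}(z)$. The site $z$ holds a crest (resp.\ a tail) exactly when $t=\theta_j(z)$ (resp.\ $t=\theta_j(z)+1$) for some $j\geq\lev(z)$. The paint is $m_1$-plain.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $t$. All buds have the same digit and beat together, so Rules 5 and 6 never apply. Rule 9 affects only sites of level above $J$. A node of level $i$ has digit $b$ at the times $mb^{i+1}+i+1$ with $m\geq1$, so every site of level $J$ receives a bud at time $\tau_{J-1}+1$. Exactly $J-i$ steps later, Rule 7 updates the nodes of level $i$ that have a descendant of level $J$, and Rule 4 removes those that have a descendant of level $J-1$ but none of level $J$. Both processes end within the round. Rule 7 proceeds towards the root, so it reads symbols that have not yet been updated. It leaves at level $i$ the cell $J-i$ of the machine at step $J$. This proves (a) and (b).

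The wave carrying $I_j$ starts from level $j$ at time $e_j$. Outwards it is erased by Rule 9. Inwards it reaches $z$ at time $\theta_j(z)$, and tails prevent it from turning back. By \eqref{eq:theta}, different waves do not meet, and at time $\theta_j(z)$ the site $z$ and its neighbours all show $Y_{j-1}$. So $z$ shows $Y_j$ two steps later. Sites of level above $j$ miss this wave, but they are blank in $Y_j$.

Finally, the register $P$ is $\Delta$-separated. So the paints of $Y_j$ and $Y_{j+1}$ differ at no more than one site of a cube of side $m_1$. On such a cube the paint of $Z^t$ is therefore that of a single $Y_j$, and Lemma~\ref{lem:plain} applies.
\end{proof}

\subsubsection{Evolution in a hostile environment}

We now allow arbitrary initial contents away from the seeds. We also allow the losses that the encoding will cause.

\begin{definition}
A \emph{run} with seeds $S$ is a finite or infinite sequence $y^0,y^1,\dots$ of configurations of $G$ such that:
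\begin{itemize}
\item the seeds of $y^0$ are the sites of $S$, and no other site within distance $\Delta$ of a seed is active;
\item for $t$ in round $J$, $y^t$ is obtained from $G(y^{t-1})$ by emptying the auxiliary part of some sites of level above $J$, and setting the paint of some such sites to $0$.
\end{itemize}
\end{definition}

A node is \emph{native} if it descends from a seed, and \emph{foreign} otherwise. The \emph{parent} of a node created by Rule 3 is the ripe bud to which it points. The parent of a node present at time $0$ is the ordinary node to which it points, if any. By Rule 4, a node disappears at most one step after its parent, so all its carries come from this one node. The \emph{depth} of a node is the length of its chain of parents down to a root, or $\infty$ if this chain does not reach a root.

\begin{lemma}\label{lem:age}
In any run:
\begin{enumerate}
\item[(a)] a node of depth at least $i$ beats fewer than $nb^{-i}+2$ times in $n$ consecutive steps;
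\item[(b)] a foreign bud present at a time $t\geq\tau_j$ has depth more than $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear for $i=0$. A node beats $b$ times between two occurrences of the digit $b$. So if the bound holds for the parent, the child beats fewer than $1+(nb^{-i}+2)/b\leq nb^{-i-1}+2$ times.

(b) Define the \emph{total} of a node as its first digit plus the number of its beats so far. The number of times it has had digit $b$ is the integer part of its total divided by $b$. We claim that a foreign node of finite depth $i$ present at time $t$ has total at least $\lfloor(t-i)/b^i\rfloor$.

A foreign root has been beating since time $0$, so the claim holds for $i=0$. A node of depth $i\geq1$ present at time $t\geq1$ has received one unit for each digit $b$ of its parent up to time $t-1$. Indeed, either both were present at time $0$, or the node was created with digit $1$ by the first digit $b$ of its parent. The claim follows by induction on $i$.

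At time $\tau_i-1$ the bound equals $b$. So a foreign node of depth $i$ present at a time $t\geq\tau_i$ was created earlier than $t$ and has had digit $b$ earlier than $t$. It is no longer a bud.
\end{proof}

\begin{proposition}\label{prop:survival}
Let $y^0,\dots,y^{t-1}$ be a run, with $t$ in round $J$. Then $G(y^{t-1})$ agrees with $Z^t$ on $\{\lev\leq J+W\}$, except for watch bits.
\end{proposition}
\begin{proof}
We prove by induction on $t$ both the statement and the following property: in round $J$, all foreign buds have level above $J+W$.

Suppose this property holds and no native bud has been removed. Then Rule 9 blanks the levels $J+1,\dots,J+W$ and does not touch lower levels. The sites of level at most $J$ are thus insulated from foreign material, except through Rules 5 and 6. So it suffices to check that these two rules spare native buds and that foreign buds keep their distance. In each of the four points below, the induction hypothesis is used only at earlier times.

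\medskip\noindent\emph{1. Rule 5 does not remove a native bud.}
Suppose a bud $x$ removes a native bud $y$ in round $J$. The site of $y$ held a bud during the whole stay of $x$ in its triple. That bud was $y$, since a new bud never appears on a site that held a bud at the previous time. As $y$ did not exist before round $J$, $x$ entered its triple during this round. It then beat three times while $y$ did not beat, hence within $b^J$ steps. But $x$ has depth at least $J$, by Lemma~\ref{lem:age}(b) if it is foreign. This contradicts Lemma~\ref{lem:age}(a).

\medskip\noindent\emph{2. At time $\tau_J$, every foreign bud of level at most $J+\Delta$ has digit at most $4$.}
Such a bud has depth at least $J+1$. If it was created after time $0$, it has beaten fewer than $\tau_Jb^{-J-1}+2<4$ times, and we are done. Otherwise it was present throughout round $J$, at an offset $v\in B(\Delta)$ from a native bud. The native bud goes through its three triples assigned to $v$ in fewer than $b^{J+1}$ steps, during which the foreign bud beats at most twice. So Rule 5 has removed it by time $\tau_J$, a contradiction.

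\medskip\noindent\emph{3. In round $J$, foreign buds have level above $J+W$.}
A foreign bud created in round $J$ has depth at least $J+1$. As in point 2, it does not become ripe in this round. For $J=0$, foreign buds are therefore initial buds or their children, and have level at least $\Delta$. For $J\geq1$, apply point 2 and Rule 6 at time $\tau_{J-1}$. At time $\tau_{J-1}+1$, all foreign buds then have level at least $J+\Delta-2$. They and their children have level at least $J+\Delta-3=J+W+1$.

\medskip\noindent\emph{4. Rule 6 does not remove a native bud.}
Native buds are all ripe at the same time, so the culprit would be a foreign bud $x$. It would have level at most $J+\Delta-2$ and be ripe at a time $t\leq5b^J+J$ of round $J$. For $J=0$, point 3 excludes this level. For $J\geq1$, $x$ has depth at least $J$, so it has beaten at most $7$ times since time $0$. It was therefore present at time $0$, and its digit at time $\tau_{J-1}$ was at least $b-7>4$. This contradicts point 2 for round $J-1$.
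\end{proof}

\subsection{Removing the auxiliary states}\label{sec:encoding}

\subsubsection{Counting auxiliary patterns}

A pattern of auxiliary parts on $B(3K)$ is \emph{legal} if, up to watch bits, it occurs in $Z^t$ for some $t\geq1$ and some $\Delta$-separated set $S$. The next lemma is where we use $d\geq2$.

\begin{lemma}\label{lem:count}
As $K\to\infty$, the number of legal patterns is $\exp(O(K^{d-1}\log K))$.
\end{lemma}
\begin{proof}
Let $\Lambda=B(3K+1)$, let $\partial\Lambda$ be its outermost layer, and let $t$ be in round $J$. For any set $U$, the function $D(\cdot,U)$ on $\Lambda$ is determined by $U\cap\Lambda$ and by its values on $\partial\Lambda$. By Lemma~\ref{lem:clean}, the pattern is determined by the following items, each of which takes $O(K^{d-1}\log K)$ bits.
\begin{enumerate}
\item The seed in $\Lambda$, if there is one, the values of $\lev-\lev(0)$ on $\partial\Lambda$, and the number $J-\lev(0)$ truncated to $[-4K,4K]$. These give the relative levels, the forest, the buds and their inner neighbours.
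\item The sites of $\partial\Lambda$ that have a descendant of level $J$, and those that have one of level $J-1$. With item 1, this gives the same information on all of $\Lambda$.
\item The table of Lemma~\ref{lem:clean}(b) for the $O(K)$ levels present in $\Lambda$. Each entry takes $O(\log b)=O(\log K)$ bits.
\item The watch bits. There are $O(K^{d-1})$ buds in $\Lambda$. This follows from Lemma~\ref{lem:level} if $J\geq K$; otherwise only boundedly many seeds contribute.
\item The wave. By \eqref{eq:theta}, at most one wave, of index $j$, meets $\Lambda$. We record $I_j$, the truncation of $j-\lev(0)$, which gives $U_j\cap\Lambda$, and the values of $\theta_j-t$ on $\partial\Lambda$. If $U_j$ meets $\Lambda$, we also record $e_j-t$. All these numbers are $O(K)$.
\item The registers and the values stored in tails. On $\Lambda$ they come from two consecutive configurations $Y_j$, whose registers are $\Delta$-separated. So boundedly many sites are concerned.\qedhere
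\end{enumerate}
\end{proof}

\subsubsection{Capsules}

An $m_1$-plain pattern omits a fixed pattern on each cube of side $m_1$. So there is $\varepsilon>0$ such that, for large $K$, there are at most $|\A|^{(1-2\varepsilon)|B(K)|}$ such patterns on $B(K)$. Fix $g>\ell$ with $(\ell/g)^d<\varepsilon$, and put $m_2=\max(3m_1,g+\ell)$.

The \emph{header} is the pattern on $B(3m_2)$ that equals $\pi$ on the \emph{core} $B(m_2)$ and $0$ elsewhere. A \emph{capsule} is a pattern on $B(K)$ that extends the header and is $0$ on all sites of $g\Z^d+[0,\ell-1]^d$ outside the core. For large $K$ there are at least $|\A|^{(1-\varepsilon)|B(K)|}$ capsules.

By Lemma~\ref{lem:count}, we can now fix $K\geq3m_2$ so large that distinct capsules can be assigned to
\begin{itemize}
\item all pairs made of a legal pattern on $B(3K)$ and an $m_1$-plain pattern on $B(K)$;
\item one further object, the seed.
\end{itemize}

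\begin{lemma}\label{lem:header}
In an $m_2$-plain configuration, write capsules centred on the points of a $3K$-separated set $N$. In the result, the header occurs exactly at the points of $N$.
\end{lemma}
\begin{proof}
Suppose the header occurs at $p'$. Its core meets at most one capsule, and in each coordinate it is crossed by at most one face of this capsule. It therefore contains a cube $Q$ of side $m_2$ that lies inside a capsule or outside all of them. The cube $Q$ shows a pattern of $\pi$, so it is not outside. Every cube of side $m_2$ in a capsule that misses the core contains a cube of zeros of side $\ell$. Hence $Q$ meets the core of the capsule centred at some $p\in N$, and $|p-p'|\leq2m_2$.

Let $E\subset B(m_2)$ be the nonempty set of nonzero sites of the header. The core at $p$ lies within the header at $p'$, so $p+E\subset p'+E$. This forces $p=p'$.
\end{proof}

\subsubsection{The automaton $F$}

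\paragraph{Decoding.} Let $x\in\azd$. Let $S(x)$ be the set of sites $p$ at which $x$ shows the seed capsule, surrounded by zeros in the rest of $p+B(3\Delta)$. By Lemma~\ref{lem:header}, no other header occurs within distance $2\Delta$ of such a site. The \emph{anchors} of $x$ are the points of $S(x)$, together with the centres of the capsules that code a pair and have no other header within distance $3K$. They form a $3K$-separated set.

We define a configuration $\Dec(x)$ of $G$. Its paint is $x$, except that the capsule of each anchor is replaced by the plain pattern that it codes. The auxiliary part of a site is read from the lexicographically first anchor within distance $3K$, and is empty if there is none. A point of $S(x)$ codes the paint $0$ and a single seed symbol at its centre. In $\Dec(x)$, the seeds are the points of $S(x)$, and no other site within distance $\Delta$ of them is active.

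\paragraph{Encoding.} Let $y=G(\Dec(x))$. Its active sites lie within distance $3K+1$ of the anchors of $x$. Let $N$ be the greedy $3K$-net of these sites, built from the anchors. A point $p\in N$ is \emph{valid} if the auxiliary pattern of $y$ on $p+B(3K)$ is legal and its paint on $p+B(K)$ is $m_1$-plain.

To obtain $F(x)$, apply Lemma~\ref{lem:erase} with $m=m_1$ to the paint of $y$. Then write, at each valid point, the capsule that codes these two patterns of $y$. Every operation is local and commutes with the shifts, so $F$ is a cellular automaton on $\azd$.

\begin{proposition}\label{prop:emul}
Let $x\in\azd$ and $S=S(x)$, and let $t$ be in round $J$. If $\lev(z)\leq J$ and $Z^t$ has no active site in $z+B(K)$, then $F^t(x)_z$ is the paint of $Z^t$ at $z$.
\end{proposition}
\begin{proof}
Consider first one step, with $y=G(\Dec(x))$. By Lemma~\ref{lem:header}, the anchors of $F(x)$ are exactly the valid points of $N$. So $\Dec(F(x))$ is obtained from $y$ by emptying some auxiliary parts and setting some letters to $0$.

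A site $z$ is unaffected if $y$ agrees with some $Z^t$, $t\geq1$, on $z+B(6K)$ up to watch bits. Indeed, the paint is $m_1$-plain there by Lemma~\ref{lem:clean}(c), so $z$ is not erased. If $z$ is active, there is a point of $N$ within distance $3K$, and this point is valid.

Since $W=6K$, Proposition~\ref{prop:survival} now shows by induction on $t$ that the configurations $\Dec(F^t(x))$ form a run. If $z$ is as in the statement, then at step $t$ it is neither erased nor covered by a capsule, because $N$ consists of active sites.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

Draw $x$ according to a rich measure $\mu$ and let $S=S(x)$. All the objects defined above then have shift-invariant laws. Almost surely, $x$ contains arbitrarily large cubes of zeros, and also the seed capsule surrounded by arbitrarily many zeros. So all the sets $U_j$ and $S^k$ are nonempty, and $j(0,t)\to\infty$.

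Let $t$ be in round $J$, and put $L=\lceil\sqrt J\rceil$. Let $E_t$ be the event that $\lev(0)\leq J/2$ and $|\theta_j(0)-t|>2L+2$ for all $j$. On $E_t$, the configuration $Z^t$ has no wave in $B(2L)$, and its data there are those of $Y_{j(0,t)}$. We have $j(0,t)\leq J$. By \eqref{eq:schedule}, if $\alpha_n\leq j(0,t)$ then $L\geq L_n\geq R_n$.

\begin{lemma}\label{lem:Et}
$\Prob(E_t)\to1$.
\end{lemma}
\begin{proof}
Clearly $\Prob(\lev(0)\leq J/2)\to1$. For each $j$, the second condition excludes at most $4L+5$ values of $D(0,U_j)$, and we apply Lemma~\ref{lem:level} to them, with $J$ large.

If $j<J$, then $t-e_j\geq b^J/2$, so these values are at least $b^J/4$. The total probability over all $j<J$ is at most $CJL/b^J$. If $j=J$ and $\lev(0)\leq J/2$, then $D(0,U_J)\geq J/2$, and the probability is at most $CL/J$. If $j>J$, then $\theta_j(0)-t\geq b^{J+1}$ and the condition holds.
\end{proof}

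\begin{lemma}\label{lem:inactive}
The probability that the origin is active in $Z^t$ tends to $0$.
\end{lemma}
\begin{proof}
\emph{Waves} are handled by Lemma~\ref{lem:Et}.

\emph{Nodes.} A site of level $J$ has exactly one ancestor of each level $i\leq J$. By shift-invariance, the probability that the origin has level $i$ and has a descendant of level $J$ is at most $\Prob(\lev(0)=J)$. So, for every $i_0$, the origin holds a node with probability at most
\[\Prob(\lev(0)>i_0)+(i_0+1)\,\Prob(\lev(0)\in\{J-1,J\}).\]
Let $J$ and then $i_0$ tend to infinity.

\emph{Registers.} By Lemma~\ref{lem:marks}(a), for $k\leq n$,
\[\Prob(0\in M_{n+1})\leq r_k^{-d}+\Prob(D(0,S^k)>R_n/2).\]
Hence $\Prob(0\in M_n)\to0$. Fix $n_0$. The event $E_t\cap\{j(0,t)\geq\alpha_{n_0}\}$ has probability tending to $1$. On this event, by \eqref{eq:reg} and because the sets $M_n$ decrease, the registers occupy at most $4|M_{n_0}\cap B(2L)|$ sites of $B(L)$. By shift-invariance, the origin belongs to a register with probability at most $C\,\Prob(0\in M_{n_0})+o(1)$. Let $n_0$ tend to infinity.
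\end{proof}

Let $w$ be a pattern supported in $B(h)$. Let $f_t(w)$ be the proportion of positions of $B(L)$ at which the paint of $Z^t$ shows $w$. By Proposition~\ref{prop:emul}, Lemma~\ref{lem:inactive} and shift-invariance,
\begin{equation}\label{eq:freq}
F^t\mu([w])=\mathbb E[f_t(w)]+o(1).
\end{equation}

\paragraph{Proof of (i).} Fix $k_0<n_0$. On $E_t\cap\{j(0,t)\geq\alpha_{n_0}\}$, the data in $B(2L)$ are those of a moment of some stage $n\geq n_0$, with $L\geq R_n$. So Lemma~\ref{lem:stat} applies. Its $\eta$ is at most the proportion of sites of $B(L)$ with $D(z,S^{k_0})>R_{n_0-1}/2$. Let $\xi_t$ be the expectation of the measure $\xi$ that it provides, taking $\xi=\meas{w_{k_0}}$ outside the event. Then $\xi_t\in\conv\{\meas{w_k}:k\geq k_0\}$, and \eqref{eq:freq} gives
\[|F^t\mu([w])-\xi_t([w])|\leq C\,\Prob\bigl(D(0,S^{k_0})>R_{n_0-1}/2\bigr)+Ch/k_0+o(1).\]
The first term tends to $0$ as $n_0\to\infty$. The convex hulls decrease with $k_0$, so we may take $k_0$ as large as we like compared with $h$. This proves (i).

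\paragraph{Proof of (ii).} Define $n=n(t)$ by $\alpha_n\leq J<\alpha_{n+1}$, and put $\beta=\beta_{n-1}$. Suppose $\mu$ is $\rho$-rich. With probability tending to $1$, the pattern of zeros on $B(2\beta)$ occurs within distance $\rho(2\beta)\leq J$ of the origin. For large $t$ its centre belongs to $U_\beta$. Then $\theta_\beta(0)+2\leq e_{J-1}+J+2\leq t$, so $\beta\leq j(0,t)\leq J$. Thus $Y_{j(0,t)}$ is a moment of stage $n$.

We apply Lemma~\ref{lem:stat} with $k_0=n-1$. For large $n$, an occurrence of the seed capsule surrounded by zeros on $B(2r_{n-1})$ gives a point of $S^{n-1}$. By the last condition in \eqref{eq:R},
\[\mathbb E[\eta]=\Prob\bigl(D(0,S^{n-1})>R_{n-1}/2\bigr)\to0.\]
Together with \eqref{eq:freq}, this proves (ii).\qed

\section{Statement of the results}\label{sec:results}

\begin{corollary}\label{cor:single}
Let $\nu\in\Ms(\azd)$ be limit-computable. If $\nu$ does not have full support, there is a cellular automaton $F$ on the alphabet $\A$ such that $F^t\mu\to\nu$ for every rich measure $\mu$. In all cases there is such an automaton on the alphabet $\A\cup\{*\}$, where $*$ is a new letter.
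\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:tech}(i) to the sequence given by Proposition~\ref{prop:known}(2). Take for $u$ a pattern with $\nu([u])=0$ in the first case, and $u=*$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Corollary~\ref{cor:single}. Conversely, suppose $F^t\lambda\to\nu$, where $\lambda$ is the uniform measure. Then $\nu$ is limit-computable and $F\nu=\nu$. If $\nu$ has full support, then $F$ is surjective. Surjective cellular automata preserve $\lambda$ \cite{MK}, so $\nu=\lambda$.
\end{proof}

Neither hypothesis on $\mu$ in Theorem~\ref{thm:main} can be dropped when $\nu$ is not periodic. A periodic measure is ergodic, and its images range over finitely many periodic measures. Its average with $\lambda$ has full support, and cannot converge to $\nu$ if $\lambda$ does.

\begin{corollary}\label{cor:sets}
Let $\K\subset\Ms(\azd)$ be nonempty, compact and connected. Suppose some pattern has measure zero for all elements of $\K$, which can always be arranged by adding one letter.
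\begin{enumerate}
\item If $\mu$ is a computable ergodic measure of full support, then $\K=\V(F,\mu)$ for some cellular automaton $F$ on $\A$ if and only if $\K$ is $\Pi_2$-computable.
\item If $\K$ is $\Pi_2$-computable, a single cellular automaton $F$ on $\A$ satisfies $\V(F,\mu)=\K$ for all $\mu$ of finite energy.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity is Proposition~\ref{prop:known}(1). For sufficiency, take the polygonal path of Proposition~\ref{prop:known}(3) and divide its $n$-th segment into $n$ equal parts. Approximate each division point within $1/n$ by a periodic measure, found by exhaustive search. This gives a computable sequence $(w_k)$ such that $\dm(\meas{w_k},\meas{w_{k+1}})\to0$ and the set of limit points of $(\meas{w_k})$ is $\K$. In particular $\meas{w_k}([u])\to0$ for the uncharged pattern $u$. Theorem~\ref{thm:tech}(ii), with $\rho$ given by Lemma~\ref{lem:rho}, yields $\dm(F^t\mu,\meas{w_{n(t)}})\to0$. Hence $\V(F,\mu)=\K$.
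\end{proof}

One would like the same conclusion for every ergodic measure of full support. This is false, even if the automaton may depend on the measure.

\begin{theorem}\label{thm:generic}
There is a residual set of measures $\mu\in\Ms(\azd)$ with the following property. For every cellular automaton $F$ on $\A$, the set $\V(F,\mu)$ either contains a segment $[\nu,\nu']$ with $\nu\neq\nu'$, or is totally disconnected.
\end{theorem}

Ergodic measures of full support form a residual set, so such a $\mu$ can be taken among them. Now consider the Bernoulli measures on two fixed letters with parameter in $[1/3,2/3]$. They form a $\Pi_2$-computable arc, which contains no segment since its points are ergodic. Whatever the alphabet, no cellular automaton reaches this arc from a generic initial measure.

\begin{proof}
For an automaton $F$, a set $O$ in a countable base of the topology and an integer $T$, the set $\{\mu:F^t\mu\notin O\text{ for all }t\geq T\}$ is closed. Remove the boundaries of these countably many sets, and let $\mu$ belong to the residual set that remains. If $\nu\notin\V(F,\mu)$, then $\mu$ lies in one of these closed sets with $\nu\in O$, hence in its interior. Therefore
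\begin{equation}\label{eq:prolong}
\mu_i\to\mu,\quad t_i\to\infty,\quad F^{t_i}\mu_i\to\nu\qquad\Longrightarrow\qquad\nu\in\V(F,\mu).
\end{equation}

Assume that $\V(F,\mu)$ contains no segment. We claim that $\dm(F^t\mu',F^t\mu)\to0$ as $\mu'\to\mu$ and $t\to\infty$. Otherwise there are $\mu_i\to\mu$ and $t_i\to\infty$ with $F^{t_i}\mu\to\nu$ and $F^{t_i}\mu_i\to\nu'\neq\nu$. Applying \eqref{eq:prolong} to $(1-s)\mu+s\mu_i$, for each $s\in[0,1]$, gives $[\nu,\nu']\subset\V(F,\mu)$, a contradiction.

So for each $i$ there is a periodic measure $\mu_i$ with $\dm(F^t\mu_i,F^t\mu)\leq1/i$ for all large $t$. The sequence $(F^t\mu_i)_t$ is eventually periodic. For large $t$ it thus coincides with a locally constant function $f_i$ on the profinite completion $\widehat\Z$ of $\Z$, and $f_i(s+1)=Ff_i(s)$. Every tail of $\N$ is dense in $\widehat\Z$, so the $f_i$ converge uniformly to a continuous function $f$. It satisfies $f(s+1)=Ff(s)$ and $\dm(F^t\mu,f(t))\to0$. Hence $\V(F,\mu)=f(\widehat\Z)$.

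If $f(s)=f(s')$, then $f(s+a)=f(s'+a)$ for all $a\in\N$, and by density for all $a\in\widehat\Z$. So the fibres of $f$ are the cosets of a closed subgroup. Then $\V(F,\mu)$ is homeomorphic to a quotient group of $\widehat\Z$, which is totally disconnected.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:main} leaves one measure undecided. Is there a cellular automaton that sends every ergodic measure of full support on its own alphabet to the uniform measure? It would have to be surjective. It could not be reversible: a reversible automaton brings every periodic measure back to itself, so \eqref{eq:prolong} gives $\mu\in\V(F,\mu)$ for generic $\mu$.

We also do not know which sets can be reached from all ergodic measures of full support at once. Theorem~\ref{thm:generic} shows that convexity plays a role here, which it does not for Bernoulli initial measures.

\end{document}
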